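\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cH}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{A Short Proof of Exterior Serrin Rigidity\\
for the Homogeneous $k$-Hessian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that, for $2\le k<n$, the exterior Serrin problem for
\[
\sigma_k(D^2u)=0\quad\text{in }\R^n\setminus\overline\Omega
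\]
is solvable only when $\Omega$ is a ball. This was proved by Z.~Zhang for
strictly star-shaped, strictly $(k-1)$-convex domains. Our proof needs
neither assumption, and one argument covers the cases $2k<n$, $2k=n$ and
$2k>n$. We work directly with the $C^{1,1}$ solution. Its behavior at
infinity is found by comparison with its own rotations and dilations. A
single integration-by-parts formula and the refined Kato inequality then
give two opposite curvature inequalities on $\partial\Omega$.
\end{abstract}

\section{Introduction}

This paper concerns overdetermined problems in exterior domains for the
equation
\begin{equation}\label{eq:main}
\sigma_k(D^2u)=0,\qquad 2\le k<n.
\end{equation}
Here $\sigma_j(A)$ is the $j$th elementary symmetric function of the
eigenvalues of a symmetric $n\times n$ matrix $A$, with $\sigma_0=1$. The
equation is degenerate elliptic on the closure of the G\aa rding cone
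\[
\Gamma_k=\{A:\sigma_1(A)>0,\dots,\sigma_k(A)>0\}.
\]

Serrin \cite{Serrin} showed by moving planes that the torsion function of a
bounded domain has constant normal derivative only on a ball. Weinberger
\cite{Weinberger} obtained the same result from a $P$-function and a
Pohozaev identity, and Brandolini, Nitsch, Salani and Trombetti \cite{BNST}
extended it to $k$-Hessian equations. In exterior domains, the case $k=1$
of \eqref{eq:main} is due to Reichel \cite{Reichel}. Proofs by
$P$-functions, valid for the $p$-Laplacian, were given by Garofalo and
Sartori \cite{GS} and by Poggesi \cite{Poggesi}.

For $k\ge2$, exterior $C^{1,1}$ solutions of \eqref{eq:main} were
constructed by Ma and D.~Zhang \cite{MZ} and, when $2k<n$, by Xiao
\cite{Xiao}. Yin and Zhou \cite{YZ} solved the overdetermined problem for
convex domains when $2k<n$. Z.~Zhang \cite{Zhang} then treated every
$2\le k<n$ on strictly star-shaped, strictly $(k-1)$-convex domains. That
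proof first constructs smooth nondegenerate approximations with uniform
second-order decay estimates. It derives a sharp gradient bound by
differentiating the approximating equation, and it uses a different
conservation law for each sign of $n-2k$. Our aim is to prove the theorems
of \cite{Zhang} without this machinery.

\begin{definition}
A function $V\in C^{1,1}_\loc(D)$ is \emph{$k$-admissible} in an open set
$D$ if $D^2V\in\overline\Gamma_k$ almost everywhere. It is a
\emph{$k$-admissible solution} if, in addition, $\sigma_k(D^2V)=0$ almost
everywhere.
\end{definition}

At this regularity the definition agrees with the weak and viscosity
formulations \cite{TW}. In the following three theorems,
$\Omega\subset\R^n$ is a smooth bounded domain with connected boundary,
$E=\R^n\setminus\overline\Omega$, and $u\in C^{1,1}_\loc(\overline E)$ is a
$k$-admissible solution in $E$ such that
\[
|Du|=c>0\quad\text{on }\partial\Omega .
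\]

\begin{theorem}[Subcritical case]\label{thm:sub}
Let $2\le k<n/2$. If $u=-1$ on $\partial\Omega$ and $u\to0$ at infinity,
then there is $x_0\in\R^n$ with
\[
\Omega=B_R(x_0),\qquad R=\frac{n-2k}{kc},\qquad
u(x)=-\Bigl(\frac{R}{|x-x_0|}\Bigr)^{(n-2k)/k}.
\]
\end{theorem}

\begin{theorem}[Critical case]\label{thm:crit}
Let $2\le k=n/2$ and $\mathcal A>0$. If $u=0$ on $\partial\Omega$ and
$u=\mathcal A\log|x|+O(1)$ at infinity, then there is $x_0\in\R^n$ with
\[
\Omega=B_R(x_0),\qquad R=\frac{\mathcal A}{c},\qquad
u(x)=\mathcal A\log\frac{|x-x_0|}{R}.
\]
\end{theorem}

\begin{theorem}[Supercritical case]\label{thm:super}
Let $n/2<k<n$, $\alpha=(2k-n)/k$ and $\mathfrak a>0$. If $u=1$ on
$\partial\Omega$ and $u=\mathfrak a|x|^\alpha+O(1)$ at infinity, then there
is $x_0\in\R^n$ with
\[
\Omega=B_R(x_0),\qquad
R=\Bigl(\frac{\mathfrak a\alpha}{c}\Bigr)^{k/(n-k)},\qquad
u(x)=\mathfrak a|x-x_0|^\alpha+1-\mathfrak aR^\alpha .
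\]
\end{theorem}

The boundary of a strictly star-shaped domain is a radial graph over the
sphere, hence connected. These statements therefore contain the three main
theorems of \cite{Zhang}.

The proof uses two functions attached to the linearized operator. After a
normalization, the first is a $P$-function, which is a weak subsolution. One
test function turns this fact into the pointwise inequality
$\cH_{k-1}\le\cH_k$ for the normalized mean curvatures of $\partial\Omega$,
and hence into $\cH_{k-2}\le\cH_{k-1}$. The second is the derivative of the
solution under dilations, which is a weak solution. Its flux-weighted mean
is the same on $\partial\Omega$ as at infinity, and this gives
$\int\cH_{k-2}\ge\int\cH_{k-1}$. The weight is nonnegative and has fixed
mass, so no bound on the Hessian at infinity is needed.

Several ingredients are borrowed. From \cite{Zhang} we take the scale
function, the dilation derivative, the use of a Harnack inequality to find
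the finite part at infinity, and the plan of opposing a pointwise curvature
inequality to an integral relation. For $2k<n$ that relation goes back to
\cite{YZ}, and an integrated form of the curvature inequality appears in
\cite{MZ}. The refined Kato inequality is \cite[Proposition~7.2]{Xiao}; for
$k=1$ it underlies the subharmonicity theorem of Stein and Weiss \cite{SW}.
Bounding second differences by means of symmetries of the equation is a
device of Bedford and Taylor \cite{BT}. The simplification comes from the
comparison proof of Proposition~\ref{prop:infinity}, the boundary formula in
Lemma~\ref{lem:parts}, the test function in
Proposition~\ref{prop:curvature}, and the mean value identity
\eqref{eq:mean}. No result of \cite{MZ,Xiao,YZ,Zhang} is assumed.

Section~\ref{sec:prelim} contains the algebraic facts, the normalization,
the asymptotics and the integration-by-parts formula. The curvature
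inequality is proved in Section~\ref{sec:curvature}, and the three theorems
are proved together in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper,
\[
q=\frac{n-k}{k}=\binom{n-1}{k}\Big/\binom{n-1}{k-1}>0,\qquad \alpha=1-q .
\]
We write $A:B=\sum A_{ij}B_{ij}$ and $A[\xi,\eta]=A\xi\cdot\eta$.

\subsection{Newton tensors and mean curvatures.}

The Newton tensor $T_j(A)$ is the derivative of $\sigma_{j+1}$ at $A$. If
$A=\diag(\lambda)$, then $T_j(A)$ is diagonal with entries
$\sigma_j(\lambda|i)$, where $\lambda|i$ denotes $\lambda$ with $\lambda_i$
deleted. It satisfies
\begin{equation}\label{eq:T}
T_j(A):A=(j+1)\sigma_{j+1}(A),\quad
\tr T_j(A)=(n-j)\sigma_j(A),\quad
T_j(A)=\sigma_j(A)I-T_{j-1}(A)A,
\end{equation}
and $T_j(D^2V)$ is divergence-free when $V$ is smooth \cite{Reilly}. The
cone $\overline\Gamma_k$ is convex, $T_{k-1}\ge0$ on it, and adding a
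positive definite matrix to an element of $\overline\Gamma_k$ gives an
element of $\Gamma_k$ \cite{CNS}.

For $\mu\in\R^{n-1}$ put $p_j=\sigma_j(\mu)/\binom{n-1}{j}$. Newton's
inequalities \cite[\S2.22 and \S4.3]{HLP} state that
\begin{equation}\label{eq:newton}
p_{j-1}p_{j+1}\le p_j^2,\qquad 1\le j\le n-2,
\end{equation}
and that equality with $p_j\ne0$ forces $\mu_1=\dots=\mu_{n-1}$.

Let $\nu$ be the unit normal of $\partial\Omega$ pointing into $E$, and let
$h=x\cdot\nu$. Let $\kappa\in\R^{n-1}$ be the principal curvatures, positive
for a ball, and put $H_j=\sigma_j(\kappa)$ and $\cH_j=H_j/\binom{n-1}{j}$.
The Hsiung--Minkowski formulas \cite{Hsiung}, valid on every closed
hypersurface, are
\begin{equation}\label{eq:minkowski}
\int_{\partial\Omega}h\cH_j\,dS=\int_{\partial\Omega}\cH_{j-1}\,dS,
\qquad 1\le j\le n-1 .
\end{equation}

\begin{lemma}[Refined Kato inequality \cite{Xiao}]\label{lem:kato}
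Let $A\in\overline\Gamma_k$, $\sigma_k(A)=0$ and $T=T_{k-1}(A)$. For every
unit vector $e$,
\[
\tr(TA^2)\ge\Bigl(1+\frac1q\Bigr)T[Ae,Ae].
\]
\end{lemma}

\begin{proof}
Take $A=\diag(\lambda)$, fix $i$, and put $S_j=\sigma_j(\lambda|i)$. The
$i$th eigenvalue of the nonnegative matrix $TA^2$ is $\lambda_i^2S_{k-1}$,
so it suffices to show that $\tr(TA^2)\ge(1+1/q)\lambda_i^2S_{k-1}$. We may
assume $S_{k-1}>0$. The equation $\sigma_k(A)=0$ reads
$S_k=-\lambda_iS_{k-1}$, and \eqref{eq:newton} gives
\[
(k+1)S_{k+1}\le\frac{k(n-k-1)}{n-k}\,\frac{S_k^2}{S_{k-1}}
=\Bigl(k-\frac1q\Bigr)\lambda_i^2S_{k-1}.
\]
(Both sides vanish if $k=n-1$.) By \eqref{eq:T},
\[
\tr(TA^2)=-(k+1)\sigma_{k+1}(A)
=(k+1)\bigl(\lambda_i^2S_{k-1}-S_{k+1}\bigr)
\ge\Bigl(1+\frac1q\Bigr)\lambda_i^2S_{k-1}.\qedhere
\]
\end{proof}

\subsection{The normalized problem.}\label{sec:normal}

Define
\[
F(r)=\int_1^r t^{-q}\,dt,\qquad \Phi(x)=F(|x|).
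\]
Thus $F(\infty)=1/(q-1)$ if $q>1$, and $F(\infty)=\infty$ if $q\le1$. The
eigenvalues of $D^2\Phi$ are $|x|^{-q-1}(1,\dots,1,-q)$, and
\begin{equation}\label{eq:model}
\begin{aligned}
\sigma_j(1,\dots,1,-q)&=\tbinom{n-1}{j-1}\bigl(\tfrac nj-\tfrac nk\bigr),\\
T_{k-1}\bigl(\diag(1,\dots,1,-q)\bigr)
&=\tbinom{n-1}{k-1}\diag\bigl(\tfrac q{n-1},\dots,\tfrac q{n-1},1\bigr).
\end{aligned}
\end{equation}
In particular, $\Phi$ is a $k$-admissible solution away from the origin. We
say that $V$ has \emph{model growth} if, as $|x|\to\infty$,
\[
V-\Phi=O(1)\quad(q\le1),\qquad V-\Phi=o(1)\quad(q>1).
\]
This condition is invariant under translations, because $D\Phi\to0$ at
infinity.

Let $R$ be the radius given in the relevant theorem, and let $\ell$ be the
boundary value of $u$. Replace $\Omega$ by $R^{-1}\Omega$ and set
\[
U(x)=\frac{u(Rx)-\ell}{cR}.
\]
In each of the three cases, $U$ is a $k$-admissible solution of model growth
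with $U=0$ and $|DU|=1$ on $\partial\Omega$. All three conclusions become
\begin{equation}\label{eq:goal}
\Omega=B_1(x_0),\qquad U(x)=\Phi(x-x_0)\qquad\text{for some }x_0\in\R^n .
\end{equation}
From now on we work with $U$, and we place the origin in $\Omega$.

\subsection{Comparison and the finite part at infinity.}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $V,W\in C(\overline D)$, where $V$ is $k$-admissible and $W$ is a
$k$-admissible solution in $D$. Suppose that $V-W\le M$ on $\partial D$ for
a constant $M$. Then $V-W\le M$ in $D$ in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $D$ is bounded;
\item[\textup{(ii)}] $D$ is an exterior domain, $V$ and $W$ have model
growth, and either $q\le1$ or $M\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $w=V-W+\eps|x|^2$ has an interior maximum for some
$\eps>0$. By Bony's maximum principle \cite{Bony}, a $C^{1,1}$ function with
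an interior maximum satisfies $D^2w\le\eps I$ on a set of positive measure.
There $D^2W\ge D^2V+\eps I$, so $\sigma_k(D^2W)>0$, a contradiction.

For (ii), apply (i) on $D\cap B_r$ and let $r\to\infty$. If $q>1$, use
$V-W\to0$. If $q\le1$, replace $W$ by $(1+\eps)W$, use
$V-(1+\eps)W\to-\infty$, and then let $\eps\downarrow0$.
\end{proof}

Since $U\to F(\infty)>0$, comparison with constants gives
$0\le U\le F(\infty)$. The second inequality is strict, because $U$ is
subharmonic and nonconstant in the connected set $E$. Hence
\begin{equation}\label{eq:range}
0\le U<F(\infty)\quad\text{in }\overline E,\qquad
DU=\nu\quad\text{on }\partial\Omega .
\end{equation}

\begin{proposition}[Asymptotics]\label{prop:infinity}
Let $f=U-\Phi$. There is $\gamma\in\R$, with $\gamma=0$ if $q>1$, such that
\[
|Df|=O(|x|^{-1}),\qquad f\to\gamma,\qquad x\cdot Df\to0
\qquad\text{as }|x|\to\infty .
\]
\end{proposition}

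\begin{proof}
Fix $\rho$ with $\overline\Omega\subset B_{\rho/3}$. For $|t|\le1$ and
$Q\in SO(n)$, the function
\[
U_{t,Q}(x)=e^{-\alpha t}\bigl(U(e^tQx)-F(e^t)\bigr)
=\Phi(x)+e^{-\alpha t}f(e^tQx)
\]
is a $k$-admissible solution of model growth in $\{|x|>\rho\}$. The average
of two such functions is $k$-admissible, since $\overline\Gamma_k$ is
convex. As $f\in C^{1,1}_\loc$, the inequalities
\begin{equation}\label{eq:differences}
|U_{t,Q}-U|\le C\bigl(|t|+|Q-I|\bigr),\qquad
\tfrac12\bigl(U_{t,I}+U_{-t,I}\bigr)-U\le Ct^2
\end{equation}
hold on $|x|=\rho$. By Lemma~\ref{lem:comparison} they hold for all
$|x|\ge\rho$. Letting $(t,Q)\to(0,I)$ in the first one, we bound
$x\cdot Df-\alpha f$ and the angular derivatives $x_if_j-x_jf_i$. Since $f$
is bounded, $|Df|\le C/|x|$.

Next we show that $f$ has a limit. Only $q\le1$ needs proof. Let
$M(r)=\max_{|x|=r}f$ for $r\ge\rho$. Comparison with $\Phi$ gives
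$f\le M(r)$ on $\{|x|\ge r\}$, so $M(r)$ decreases to a finite limit
$\gamma$. For almost every $x$, the polynomial
$t\mapsto\sigma_k(D^2\Phi+tD^2U)$ is nonnegative for $t\ge0$ and vanishes at
$t=0$. Therefore
\[
T_{k-1}(D^2\Phi):D^2f=T_{k-1}(D^2\Phi):D^2U\ge0 .
\]
By \eqref{eq:model}, the coefficient matrix $T_{k-1}(D^2\Phi)$ is smooth,
positive definite and homogeneous in $x$. Thus the functions
$w_r(y)=M(r)-f(ry)$ are nonnegative supersolutions of one fixed uniformly
elliptic linear equation on $\{1<|y|<4\}$. Moreover,
\[
\min_{|y|=2}w_r=M(r)-M(2r)\longrightarrow0 .
\]
On $K=\{2\le|y|\le3\}$, the weak Harnack inequality
\cite[Theorem~9.22]{GT}, applied along a chain of balls, gives
$\|w_r\|_{L^p(K)}\le C\min_Kw_r$ with $p,C>0$ independent of $r$. So
$w_r\to0$ in $L^p(K)$. The $w_r$ are uniformly Lipschitz, so the convergence
is uniform. Hence $f\to\gamma$.

Finally, let $q>0$ be arbitrary and put $g_x(t)=e^{-\alpha t}f(e^tx)$ for
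$|x|\ge3\rho$. The second inequality in \eqref{eq:differences}, applied at
the points $e^sx$ with $|s|\le1$, gives $g_x''\le C$ almost everywhere on
$[-1,1]$, uniformly in $x$. Consequently, for $0<t\le1$,
\[
\frac{g_x(t)-g_x(0)}t-Ct\le g_x'(0)\le\frac{g_x(0)-g_x(-t)}t+Ct .
\]
Let $|x|\to\infty$, so that $g_x(t)\to\gamma e^{-\alpha t}$, and then let
$t\downarrow0$. We find that $g_x'(0)=x\cdot Df-\alpha f$ tends to
$-\alpha\gamma$. Thus $x\cdot Df\to0$.
\end{proof}

\subsection{Integration by parts.}

Although $D^2U$ is only bounded and measurable, the two boundary conditions
determine the normal traces of its Newton tensors.

\begin{lemma}[Boundary formula]\label{lem:parts}
For $1\le j\le n-1$ and every Lipschitz vector field $X$ with compact
support in $\overline E$,
\begin{equation}\label{eq:parts}
\int_ET_j(D^2U):DX\,dx=-\int_{\partial\Omega}H_j\,X\cdot\nu\,dS .
\end{equation}
\end{lemma}

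\begin{proof}
Extend $U$ into $\Omega$ by a function in $C^\infty(\overline\Omega)$ that
equals $-\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$.
The values and gradients match on $\partial\Omega$ by \eqref{eq:range}, so
the extension lies in $C^{1,1}_\loc(\R^n)$. Extend $X$ into $\Omega$ as a
Lipschitz field. Then
\[
\int_{\R^n}T_j(D^2U):DX\,dx=0 .
\]
Indeed, this holds for the mollifications of $U$, whose Hessians converge to
$D^2U$ almost everywhere and are locally uniformly bounded.

Seen from inside $\Omega$, the Hessian on $\partial\Omega$ is
$\diag(\kappa,0)$ in a principal frame, so $T_j(D^2U)\nu=H_j\nu$. By the
classical divergence theorem, the integral over $\Omega$ equals
$\int_{\partial\Omega}H_j\,X\cdot\nu\,dS$. Subtracting it proves
\eqref{eq:parts}.
\end{proof}

In the rest of the paper, $T=T_{k-1}(D^2U)$ and $\widehat T=T_k(D^2U)$. By
\eqref{eq:T} and the equation,
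\begin{equation}\label{eq:algebra}
T\ge0,\qquad T:D^2U=0,\qquad \tr\widehat T=0,\qquad TD^2U=-\widehat T
\qquad\text{a.e. in }E .
\end{equation}
Let $\psi$ be Lipschitz with compact support in $\overline E$. Taking
$(j,X)=(k-1,\psi DU)$ and $(j,X)=(k,\psi x)$ in \eqref{eq:parts}, we obtain
\begin{align}
\int_ET[DU,D\psi]\,dx&=-\int_{\partial\Omega}H_{k-1}\psi\,dS,
\label{eq:weakU}\\
\int_E\widehat T[x,D\psi]\,dx&=-\int_{\partial\Omega}hH_k\psi\,dS .
\label{eq:weakx}
\end{align}

\section{The \texorpdfstring{$P$}{P}-function and the boundary curvature
inequality}\label{sec:curvature}

\subsection{The \texorpdfstring{$P$}{P}-function.}

Define
\[
P=U-F\bigl(|DU|^{-1/q}\bigr),
\]
with $P=U-F(\infty)$ at critical points of $U$. Then
$P:\overline E\to[-\infty,\infty)$ is continuous, and it is locally
Lipschitz where $DU\ne0$. It vanishes on $\partial\Omega$, and by
\eqref{eq:range} it is negative at critical points. The gradient bound of
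\cite{Zhang} is equivalent to $P\le0$; we shall not need that pointwise
bound.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[\textup{(i)}] $P$ is bounded above, and $P\to\gamma$ at infinity if
$q\ne1$.
\item[\textup{(ii)}] If $\psi\ge0$ is Lipschitz with compact support in
$\{x\in\overline E:DU(x)\ne0\}$, then
\[
\int_ET[DP,D\psi]\,dx\le
\int_{\partial\Omega}\Bigl(\frac1qH_k-H_{k-1}\Bigr)\psi\,dS .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Proposition~\ref{prop:infinity}. If $q>1$, then $DU\to0$, so
$P\to0=\gamma$. If $q=1$, then $P=f+\log(|x||DU|)\le C$. If $q<1$, then
$\alpha>0$ and
\[
|x|^{2q}|DU|^2=1+2|x|^{-\alpha}\,x\cdot Df+O(|x|^{-2\alpha})
=1+o(|x|^{-\alpha}).
\]
Hence $F(|DU|^{-1/q})=F(|x|)+o(1)$, and $P=f+o(1)\to\gamma$.

(ii) Where $DU\ne0$, put $A=D^2U$, $e=DU/|DU|$ and $Y=|DU|^{-1-1/q}DU$. Then
$DP=DU+\frac1qAY$. By \eqref{eq:algebra} and Lemma~\ref{lem:kato},
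\[
TDP=TDU-\frac1q\widehat TY,\qquad
\widehat T:DY=-|DU|^{-1-1/q}
\Bigl(\tr(TA^2)-\Bigl(1+\frac1q\Bigr)T[Ae,Ae]\Bigr)\le0 .
\]
Since $Y=\nu$ on $\partial\Omega$, formula \eqref{eq:parts} with
$(j,X)=(k,\psi Y)$ gives
\[
\int_E\widehat T[Y,D\psi]\,dx\ge-\int_{\partial\Omega}H_k\psi\,dS .
\]
Combining this with \eqref{eq:weakU} proves (ii).
\end{proof}

\subsection{The boundary curvature inequality.}

\begin{proposition}\label{prop:curvature}
On $\partial\Omega$,
\begin{equation}\label{eq:chain}
1=\cH_0\le\cH_1\le\dots\le\cH_k .
\end{equation}
Moreover,
\begin{equation}\label{eq:noflux}
TDU=0\quad\text{a.e. in }\{P>0\}.
\end{equation}
\end{proposition}

\begin{proof}
For $\eps>0$ put $P_\eps=P-\eps U$. By Lemma~\ref{lem:P}(i), $P_\eps$ tends
at infinity to $-\eps F(\infty)\in[-\infty,0)$. It is also negative at
critical points of $U$. Let $\delta>0$, and let $\phi\ge0$ be smooth and
supported in a collar of $\partial\Omega$ in which $DU\ne0$. The set
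$\{P_\eps+\delta\phi\ge0\}$ is then compact and contains no critical point.
So
\[
\psi=(P_\eps+\delta\phi)_+
\]
may be used in Lemma~\ref{lem:P}(ii), and $\psi=\delta\phi$ on
$\partial\Omega$. Subtracting $\eps$ times \eqref{eq:weakU}, we get
\begin{equation}\label{eq:test}
\int_{\{\psi>0\}}T[DP_\eps,DP_\eps+\delta D\phi]\,dx
\le\delta\int_{\partial\Omega}
\Bigl(\frac1qH_k-(1-\eps)H_{k-1}\Bigr)\phi\,dS .
\end{equation}

Since $T\ge0$, the left side is at least
$-\frac{\delta^2}4\int_ET[D\phi,D\phi]\,dx$. Divide by $\delta$, let
$\delta\downarrow0$, and then let $\eps\downarrow0$. As $\phi\ge0$ is
arbitrary on $\partial\Omega$, we obtain $H_k\ge qH_{k-1}$, that is,
\[
\cH_k\ge\cH_{k-1}\quad\text{on }\partial\Omega .
\]
Let $\Sigma$ be the open subset of $\partial\Omega$ where
$\cH_1,\dots,\cH_k$ are all positive. It contains any point of
$\partial\Omega$ farthest from the origin. On $\Sigma$ the ratios
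$\cH_j/\cH_{j-1}$, $1\le j\le k$, are nonincreasing in $j$ by
\eqref{eq:newton}, and the last is at least $1$. Thus \eqref{eq:chain} holds
on $\Sigma$, and by continuity on its closure. So $\Sigma$ is also closed,
and $\Sigma=\partial\Omega$.

To prove \eqref{eq:noflux}, take $\phi=0$ in \eqref{eq:test}. Since $T\ge0$,
this gives $TDP=\eps TDU$ almost everywhere in $\{P>\eps U\}$. That set is
contained in $\{P>\eps U/2\}$, where likewise $TDP=\frac\eps2TDU$. Hence
$TDU=0$ almost everywhere in $\{P>\eps U\}$. Now let $\eps\downarrow0$.
\end{proof}

\section{The proof for all three cases}\label{sec:proof}

\noindent\textit{Proof of Theorems~\ref{thm:sub}, \ref{thm:crit} and
\ref{thm:super}.}
By Section~\ref{sec:normal}, it is enough to prove \eqref{eq:goal}.

\medskip
\noindent\textbf{Step 1: the dilation derivative.}

Consider the locally Lipschitz function
\[
Z=x\cdot DU-\alpha U-1=x\cdot Df-\alpha f .
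\]
It equals $h-1$ on $\partial\Omega$, and it tends to $-\alpha\gamma$ at
infinity by Proposition~\ref{prop:infinity}. Since $DZ=qDU+D^2U\,x$, we have
$TDZ=qTDU-\widehat Tx$. Thus \eqref{eq:weakU} and \eqref{eq:weakx} give
\begin{equation}\label{eq:weakZ}
\int_ET[DZ,D\psi]\,dx=\int_{\partial\Omega}(hH_k-qH_{k-1})\psi\,dS
\end{equation}
for every Lipschitz $\psi$ with compact support in $\overline E$. By
\eqref{eq:minkowski}, the right side vanishes whenever $\psi$ is constant on
$\partial\Omega$.

\medskip
\noindent\textbf{Step 2: the mean value identity.}

Let $0<\tau<\tau'<F(\infty)$. Choose a smooth nonincreasing function $\chi$
with $\chi=1$ on $(-\infty,\tau]$ and $\chi=0$ on $[\tau',\infty)$, and put
\[
\omega=-\chi'(U)\,T[DU,DU]\ge0 .
\]
The set $\{U\le\tau'\}$ is compact. Taking $\psi=\int_U^\infty\chi(t)\,dt$
in \eqref{eq:weakZ} gives $\int_E\chi(U)T[DZ,DU]\,dx=0$. Hence
\eqref{eq:weakU}, with $\psi=\chi(U)$ and with $\psi=\chi(U)Z$, yields
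\begin{equation}\label{eq:mean}
\int_E\omega\,dx=\int_{\partial\Omega}H_{k-1}\,dS,\qquad
\int_EZ\omega\,dx=\int_{\partial\Omega}(h-1)H_{k-1}\,dS .
\end{equation}
The weight $\omega$ is supported in $\{U\ge\tau\}$. By \eqref{eq:range},
this set leaves every compact set as $\tau\uparrow F(\infty)$. Since
$Z\to-\alpha\gamma$, it follows that
\begin{equation}\label{eq:identity}
\int_{\partial\Omega}(h-1)H_{k-1}\,dS
=-\alpha\gamma\int_{\partial\Omega}H_{k-1}\,dS .
\end{equation}

\medskip
\noindent\textbf{Step 3: the sign of the finite part.}

We claim that $\alpha\gamma\le0$. If $q>1$ then $\gamma=0$, and if $q=1$
then $\alpha=0$. Suppose that $q<1$ and $\gamma>0$. By Lemma~\ref{lem:P}(i),
$P>0$ near infinity. Then \eqref{eq:noflux} gives $\omega=0$ almost
everywhere when $\tau$ is large. This contradicts the first identity in
\eqref{eq:mean}, because $H_{k-1}>0$ by \eqref{eq:chain}. The claim follows.

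By \eqref{eq:minkowski} and \eqref{eq:identity}, we conclude that
\begin{equation}\label{eq:reverse}
\int_{\partial\Omega}(\cH_{k-2}-\cH_{k-1})\,dS
=\int_{\partial\Omega}(h-1)\cH_{k-1}\,dS\ge0 .
\end{equation}

\medskip
\noindent\textbf{Step 4: the ball and the solution.}

By \eqref{eq:chain} and \eqref{eq:reverse}, $\cH_{k-2}=\cH_{k-1}$ everywhere
on $\partial\Omega$. Using \eqref{eq:chain} again,
\[
\cH_{k-2}\cH_k\ge\cH_{k-1}^2>0 .
\]
So equality holds in \eqref{eq:newton} with $j=k-1$, and the principal
curvatures coincide at each point. Their common value is
$\cH_{k-1}/\cH_{k-2}=1$. Hence $x-\nu$ is a constant $x_0$ on the connected
hypersurface $\partial\Omega$, and $\Omega=B_1(x_0)$.

Finally, $U$ and $\Phi(\cdot-x_0)$ are $k$-admissible solutions of model
growth in $E$, and both vanish on $\partial\Omega$. They coincide by
Lemma~\ref{lem:comparison}. This proves \eqref{eq:goal}.\hfill$\Box$

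\end{document}
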